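\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{assumption}[equation]{Assumption}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{theorem}[equation]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\divisor}{div}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\PP{\mathcal P}
\def\UU{\mathcal U}
\def\XX{\mathcal X}
\def\YY{\mathcal Y}
\def\dd{\textup{d}}
\def\db{\overline{\partial}}
\def\ol{\overline}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\INT{H^3_{\mathcal M}(X,\Q(2))_{\Z}}

\begin{document}

\title{Integral elements in $K_1$ of surfaces of every degree}
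\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge 3$ we give families of smooth surfaces of degree $d$ in $\P^3$ over $\Q$, each with $(d-1)^2(d-2)/2$ explicit elements in $\CH^2(X,1)$. We prove that these elements extend to a regular proper model over $\Z$, and that their regulators, together with the classes of divisors, span the real Deligne cohomology. This proves the surjectivity in Beilinson's conjecture on $K_1$ for these surfaces. The regulator also determines their Picard number, and it follows that the number of elements is exactly the predicted rank. For $d\ge4$ and suitable parameters, most of the elements remain independent over $\C$ modulo decomposable ones.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Dirichlet's unit theorem says that the logarithms of the units of a number field, together with one more vector, span a real vector space whose dimension is the number of infinite places. Beilinson \cite{Be} conjectured a similar statement for $K_1$ of every smooth projective variety over a number field, with the extra vector replaced by the classes of algebraic cycles. We recall it for surfaces over $\Q$, and refer to \cite{Ja,Schneider} for the general formulation.

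Let $X$ be a smooth projective surface over a field. An element of the higher Chow group $\CH^2(X,1)$ is represented by a finite sum
\[
\xi=\sum_i (C_i,f_i), \qquad \sum_i\divisor(f_i)=0,
\]
where $f_i$ is a non-zero rational function on an irreducible curve $C_i$ in $X$. The relations are given by tame symbols. After tensoring with $\Q$ this group becomes $H^3_{\mathcal M}(X,\Q(2))$, the part of $K_1(X)\otimes\Q$ of weight~2. Over $\C$, an element is called \emph{decomposable} if it can be represented with all $f_i$ constant.

If the base field is contained in $\C$, we write $H^{1,1}(X,\R)$ for the space of real classes of type $(1,1)$ on $X(\C)$. The \emph{regulator} of $\xi$ is the element $\reg(\xi)$ of this space such that
\begin{equation}\label{eqn:reg}
\reg(\xi)\cdot[\omega]=\sum_i\int_{C_i(\C)}\log|f_i|\;\omega
\end{equation}
for every closed $(1,1)$-form $\omega$. If $X$ and $\xi$ are defined over $\R$, then $\reg(\xi)$ lies in the subspace $H^{1,1}(X,\R)^-$ on which the complex conjugation of $X(\C)$ acts by $-1$. So do the classes of divisors defined over $\R$. Up to a factor $2\pi i$, this subspace is the Deligne cohomology group $H^3_{\mathcal D}(X_{\R},\R(2))$.

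Now let the base field be $\Q$, and let $\XX$ be a regular, proper, flat model of $X$ over $\Z$. The image of $\CH^2(\XX,1)\otimes\Q$ in $H^3_{\mathcal M}(X,\Q(2))$ does not depend on $\XX$ (see \cite{Scholl}). It is denoted by $\INT$, and its elements are called \emph{integral}. In particular, $\xi$ is integral if the divisors of the $f_i$ on the closures of the $C_i$ in $\XX$ still add up to zero. Let $\NS(X)$ be the group of cohomology classes of divisors defined over $\Q$, and let $\rho(X)$ be its rank. Beilinson's conjecture states that
\begin{equation}\label{eqn:conjecture}
\bigl(\INT\otimes_\Q\R\bigr)\oplus\bigl(\NS(X)\otimes_\Z\R\bigr)\longrightarrow H^{1,1}(X,\R)^-
\end{equation}
is an isomorphism, and that its determinant gives the leading coefficient of $L(H^2(X),s)$ at $s=1$ up to a rational factor. The predicted dimension of $\INT$ is therefore $\dim H^{1,1}(X,\R)^- -\rho(X)$.

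Already the surjectivity of~\eqref{eqn:conjecture} is open. If the target is contained in the span of the divisors over $\ol\Q$, then it follows from Dirichlet's theorem. Beyond this, elements have been related to $L$-values for products of modular curves \cite{Be} and for Hilbert modular surfaces \cite{Ra}. Asakura \cite{As} expressed the regulators of elements supported on degenerate fibres of a fibration as periods. Recently A'Campo, Bekki and Horawa \cite{ABH} constructed two integral elements on the squares of certain curves of genus~2, and verified their independence numerically for 41 curves.

More is known about the variant over $\C$ in which integrality is ignored, the Hodge-$\mathcal D$-conjecture. It holds for general K3 and Abelian surfaces \cite{CL}, but fails for very general surfaces of degree at least~5 in $\P^3$ \cite{MS}. Indecomposable elements on special surfaces of such degrees were given in \cite{RS}. The work closest to ours is that of Sasaki \cite{Sa}. He considered the pencil spanned by two unions of $d$ planes in general position, and elements supported on triangles of lines in its base locus. He computed the singularities of their normal functions for all $d$, and proved the Hodge-$\mathcal D$-conjecture for a general member when $d=4$.

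In this paper we prove that~\eqref{eqn:conjecture} is surjective for infinitely many smooth surfaces of each degree in $\P^3$. An example is
\begin{equation}\label{eqn:example}
\prod_{j=1}^d(z-jw)=\lambda\prod_{a=1}^d\,(x+ay+a^2z+a^3w),
\end{equation}
where $d\ge3$ and $\lambda$ is any sufficiently large multiple of $\prod_{1\le j<k\le d}(k-j)^{d+2}$. For this surface we show that the predicted dimension is
\begin{equation}\label{eqn:r}
r=\tfrac12(d-1)^2(d-2),
\end{equation}
and we give $r$ integral elements whose regulators are independent modulo $\NS(X)\otimes\R$. Thus $r=9$ for quartics and $r=24$ for quintics. Apart from cases that reduce to Dirichlet's theorem, we know of no earlier result of this kind for smooth surfaces of arbitrary degree. We do not prove the injectivity of~\eqref{eqn:conjecture} or the relation with the $L$-function.

Our elements are triangles as in \cite{Sa}, but we take the planes in one of the two unions to pass through a common line. This special position is what makes the elements integral. The other main point is that these elements suffice over $\Q$, which we deduce from the topology of $X(\R)$. Integral elements of the predicted number in $K_2$ of families of curves were constructed by Dokchitser, de Jeu and Zagier \cite{DJZ} and by Liu and de Jeu \cite{LJ}. From \cite{LJ} we use two techniques: normalising quotients of linear forms to be 1 at infinity in order to control vertical divisors, and proving independence from the logarithmic growth of integrals as a product of linear forms tends to zero.

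We define the surfaces and the elements in Section~\ref{section:construction}. In Section~\ref{section:integrality} we construct a model over $\Z$ and prove in Theorem~\ref{thm:integral} that the elements extend to it. The dimension of the target of~\eqref{eqn:conjecture} is computed in Proposition~\ref{prop:dimension} of Section~\ref{section:number}. In Section~\ref{section:independence} we prove the independence of the regulators in Theorem~\ref{thm:independent}, and obtain our main result, Corollary~\ref{cor:main}. At the end of that section we show that for $d\ge4$ the result does not in general reduce to Dirichlet's theorem.

\section{Construction of elements in $K_1$ for certain surfaces}\label{section:construction}

In this section the base field is any subfield of $\C$. Fix $d\ge3$, and let $x,y,z,w$ be homogeneous coordinates on $\P^3$. The indices $a,b,c$ and $j,k$ always run from 1 to $d$. Consider linear forms
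\[
L_a=\alpha_ax+\beta_ay+\gamma_az+\delta_aw,\qquad M_j=z-z_jw,
\]
and put $[a,b]=\alpha_a\beta_b-\alpha_b\beta_a$. The following is in force throughout the paper.

\begin{assumption}\label{assumption}
The $z_j$ are distinct, $[a,b]\ne0$ for $a\ne b$, and for each $j$, any four of $L_1,\dots,L_d,M_j$ are linearly independent.
\end{assumption}

The forms in~\eqref{eqn:example} satisfy this. Indeed, there $[a,b]=b-a$, any four of the $L_a$ give a Vandermonde determinant, and the common zero of $L_a$, $L_b$ and $L_c$ has $z/w=-(a+b+c)<0$.

Let $L=\prod_aL_a$ and $M=\prod_jM_j$, and let $X_t$ be the surface defined by
\begin{equation}\label{eqn:surface}
L=tM.
\end{equation}
For $t\neq0$ we write $\lambda=1/t$. Every $X_t$ contains the $d^2$ lines $\ell_{a,j}$ given by $L_a=M_j=0$. For fixed $a$, these lines all pass through $Q_a=[-\beta_a:\alpha_a:0:0]$, and the $Q_a$ are distinct. For fixed $j$, their union $H_j$ is a plane section with normal crossings. We call the point $P_{a,b;j}=\ell_{a,j}\cap\ell_{b,j}$, for $a\ne b$, a \emph{vertex}. At a vertex we have $w\ne0$, and of our $2d$ forms only $L_a$, $L_b$ and $M_j$ vanish there. If $a\ne b$ and $j\ne k$, then $\ell_{a,j}$ and $\ell_{b,k}$ are disjoint.

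\begin{lemma}\label{lemma:lines}
The surface $X_t$ is smooth for all but finitely many $t$. If it is smooth, then the classes of the $\ell_{a,j}$ span a subspace of $H^{1,1}(X_t,\R)$ of dimension $(d-1)^2+1$.
\end{lemma}

\begin{proof}
Let $t\ne0$. At $Q_a$ the form $L$ vanishes to order 1 and $M$ to order $d$. At a vertex, $L$ vanishes to order 2 and $M$ to order 1. At the other points of the lines, $\dd L$ and $\dd M$ are independent. So $X_t$ is smooth along the lines. Their complement in $X_t$ is a fibre of the function $L/M$, which has finitely many critical values.

By adjunction $\ell_{a,j}^2=2-d$. Hence the intersection matrix of the lines is $I\otimes J+J\otimes I-d\,I\otimes I$, where $I$ is the identity matrix of size $d$ and $J$ has all entries equal to 1. Its eigenvalues are $d$, $-d$ and $0$, with multiplicities $1$, $(d-1)^2$ and $2d-2$. Its kernel is spanned by differences of the plane sections $\sum_a\ell_{a,j}$ and $\sum_j\ell_{a,j}$, and these differences are zero in cohomology.
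\end{proof}

Let $E$ be the group of arrays of integers $n=(n_{a,b;j})$ such that
\begin{equation}\label{eqn:E}
n_{a,b;j}=-n_{b,a;j}\qquad\text{and}\qquad\sum_bn_{a,b;j}=0 .
\end{equation}
It is the sum of $d$ copies, one for each $j$, of the group of 1-cycles of the complete graph on $d$ vertices.

On $\ell_{a,j}$ choose a coordinate $s$ with its pole at $Q_a$, and let $s_b$ be its value at $P_{a,b;j}$. For $n$ in $E$ put
\begin{equation}\label{eqn:element}
f_{a,j}=\prod_{b\ne a}(s-s_b)^{n_{a,b;j}},\qquad \xi(n)=\sum_{a,j}(\ell_{a,j},f_{a,j}).
\end{equation}
The function $f_{a,j}$ has divisor $\sum_bn_{a,b;j}(P_{a,b;j})$ and takes the value 1 at $Q_a$, so it does not depend on the choice of $s$. By~\eqref{eqn:E} these divisors add up to zero. For smooth $X_t$ we therefore obtain a homomorphism $\xi:E\to\CH^2(X_t,1)$.

For example, the triangle with vertices $a,b,c$ in the $j$-th graph gives
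\[
\xi_{a,b,c;j}=\Bigl(\ell_{a,j},\frac{[a,c]L_b}{[a,b]L_c}\Bigr)+\Bigl(\ell_{b,j},\frac{[b,a]L_c}{[b,c]L_a}\Bigr)+\Bigl(\ell_{c,j},\frac{[c,b]L_a}{[c,a]L_b}\Bigr).
\]
Without the constants, this is the formula for the cycles $\gamma_{ijk,l}$ in \cite[Section~3]{Sa}. The constants are chosen as in \cite[Section~2]{LJ}.

We shall use the subgroup
\[
E^0=\Bigl\{n\in E\ \Big|\ \sum_jn_{a,b;j}=0\text{ for all }a,b\Bigr\}.
\]
Its rank is $(d-1)\binom{d-1}{2}$, which is the number $r$ in~\eqref{eqn:r}. A basis of $E^0$ gives the $r$ elements
\begin{equation}\label{eqn:basis}
\xi_{1,b,c;j}-\xi_{1,b,c;1}\qquad(2\le b<c\le d,\quad 2\le j\le d).
\end{equation}

\section{Integrality of the elements}\label{section:integrality}

In this section the base field is $\Q$, and the $z_j$ and the coefficients of the $L_a$ are integers. Put
\begin{equation}\label{eqn:m}
N_1=\prod_{a<b}\bigl|[a,b]\bigr|,\qquad N_2=\prod_{j<k}|z_j-z_k|,\qquad m=N_1^dN_2^2 .
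\end{equation}
Let $\lambda$ be a non-zero multiple of $m$ for which $X=X_{1/\lambda}$ is smooth.

We cannot expect Assumption~\ref{assumption} to hold modulo every prime. We therefore use different coordinates near each of the planes $M_j=0$. Let $\iota_j:X\to\P^3$ be the embedding given by
\[
[x':y':z':w']=[N_1x:N_1y:M_j/N_2:w],
\]
and let $\XX'$ be the closure of the image of $(\iota_1,\dots,\iota_d)$ in $(\P^3_\Z)^d$. This is a projective, flat model of $X$. Let $\UU_j\subset\XX'$ be the open subscheme on which the coordinate $w'$ of the $j$-th factor is invertible.

\begin{lemma}\label{lemma:model}
The projection to the $j$-th factor identifies $\UU_j$ with a closed subscheme of $\A^3_\Z$. The closure $\PP_{a,b;j}$ of $P_{a,b;j}$ in $\XX'$ lies in $\UU_j$, and $\XX'$ is smooth over $\Z$ along it.
\end{lemma}

\begin{proof}
Use the affine coordinates $x',y',z'$ of the $j$-th factor, with $w=w'=1$. For $k\ne j$ the number $e_k=N_2/(z_j-z_k)$ is an integer, and $\iota_k$ is given in these coordinates by
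\[
[e_kx':e_ky':1+e_kz':e_k].
\]
The last two entries generate the unit ideal, so this defines a morphism on all of $\A^3_\Z$. Hence $\UU_j$ is the graph of a morphism on the closure of $\iota_j(X)\cap\A^3_\Q$ in $\A^3_\Z$. This proves the first statement.

We have $L_a=L_a'/N_1$ with
\[
L_a'=\alpha_ax'+\beta_ay'+N_1\bigl(\gamma_a(z_j+N_2z')+\delta_a\bigr),
\]
and the equation $M=\lambda L$ becomes
\begin{equation}\label{eqn:chart}
z'\prod_{k\ne j}(1+e_kz')-\mu_j\prod_aL_a'=0,\qquad\mu_j=\frac{\lambda}{N_1^dN_2\prod_{k\ne j}(z_j-z_k)} .
\end{equation}
Here $\mu_j$ is an integer because $m$ divides $\lambda$. The vertex $P_{a,b;j}$ is given by $z'=L_a'=L_b'=0$. As $[a,b]$ divides $N_1$, its coordinates are integers by Cramer's rule, so $\PP_{a,b;j}$ is a section of $\UU_j$ over $\Z$. Two of the factors of $\prod_aL_a'$ vanish on this section, so there the derivative of the polynomial in~\eqref{eqn:chart} with respect to $z'$ equals 1. In particular this polynomial is primitive, hence defines $\UU_j$, and $\UU_j$ is smooth along the section.
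\end{proof}

\begin{theorem}\label{thm:integral}
With $\lambda$ as above, $\xi(n)$ is integral for every $n$ in $E$.
\end{theorem}

\begin{proof}
By \cite[Theorem~1.1]{CP}, every reduced, separated, quasi-excellent Noetherian scheme of dimension at most 3 receives a proper birational morphism from a regular scheme that is an isomorphism over its regular locus. Applying this to $\XX'$, we obtain a regular, proper, flat model $\XX$ of $X$. By Lemma~\ref{lemma:model}, the map $\XX\to\XX'$ is an isomorphism over a neighbourhood of all the $\PP_{a,b;j}$, and we view these as sections of $\XX$.

Fix $a$ and $j$. The line $\iota_j(\ell_{a,j})$ contains a point of $\A^3(\Z)$, so its closure in $\UU_j$ is isomorphic to $\A^1_\Z$. Take for $s$ in~\eqref{eqn:element} a coordinate on this $\A^1_\Z$. Then all $s_b$ are integers, and $s=s_b$ defines $\PP_{a,b;j}$.

Let $\CC$ be the normalisation of the closure of $\ell_{a,j}$ in $\XX$, and let $v$ be the valuation of a prime divisor on $\CC$. If $v(s)<0$, then
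\[
f_{a,j}=\prod_{b\neq a}(1-s_b/s)^{n_{a,b;j}}
\]
is a unit at $v$. If $v(s)\ge0$, then the centre of $v$ on $\XX'$ lies in our $\A^1_\Z$, and $f_{a,j}$ is a unit at $v$ unless this centre lies on some $\PP_{a,b;j}$. But over a neighbourhood of that section, $\CC$ coincides with $\A^1_\Z$. So in the last case the prime divisor is $\PP_{a,b;j}$ itself.

It follows that the divisor of $f_{a,j}$ on $\CC$ is $\sum_bn_{a,b;j}\PP_{a,b;j}$, without any vertical component. By~\eqref{eqn:E}, these divisors add up to zero on $\XX$.
\end{proof}

The following standard consequence of integrality will allow us to compute $\rho(X)$.

\begin{proposition}\label{prop:orthogonal}
If $\xi$ is integral, then $\reg(\xi)$ is orthogonal to $\NS(X)$.
\end{proposition}

\begin{proof}
Let $C$ be a divisor defined over $\Q$. Intersecting with $C$ and pushing forward gives a map from $H^3_{\mathcal M}(X,\Q(2))$ to $H^1_{\mathcal M}(\Q,\Q(1))=\Q^*\otimes\Q$. If $u$ is the image of $\xi$, then $\reg(\xi)\cdot[C]=\log|u|$, since the regulator is compatible with products and push-forward \cite{Ja}. Algebraic correspondences preserve integral elements \cite[Theorem~1.1.6]{Scholl}, so $u$ lies in $\Z^*\otimes\Q$, which is trivial.
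\end{proof}

\section{How many elements are needed?}\label{section:number}

To find the dimension of $H^{1,1}(X_t,\R)^-$ for small real $t$, we use a semistable model of the family~\eqref{eqn:surface} near $t=0$. It will be needed again in the next section, so we first describe it over $\C$.

Let $D$ be a disc around 0 such that $X_t$ is smooth for all $t$ in $D^*=D\setminus\{0\}$. In the threefold in $\P^3\times D$ defined by~\eqref{eqn:surface}, blow up one after the other the (strict transforms of the) planes $L_a=t=0$, and call the result $\YY$. Let $\YY'$ be the blow-up of $\YY$ along the sections $\{Q_a\}\times D$. For distinct $a,b,c$ we write $P_{a,b,c}$ for the common zero of $L_a$, $L_b$ and $L_c$. None of the other forms vanishes there.

\begin{lemma}\label{lemma:semistable}
\textup{(1)} The threefold $\YY$ is smooth, with fibre $X_t$ for $t\ne0$. Its fibre $Y$ at $t=0$ is a reduced divisor with normal crossings, with the $P_{a,b,c}$ as its triple points. The components $Y_1,\dots,Y_d$ of $Y$ are obtained from the planes $L_a=0$ by blowing up each vertex in exactly one of the two planes that contain it.

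\textup{(2)} The locus $\DD$ in $\YY'$ where $tM=0$ is a divisor with normal crossings, and the fibre of $\YY'$ at $t=0$ is reduced. Over $D^*$, the threefold $\YY'$ and all strata of $\DD$ are smooth over the base.
\end{lemma}

\begin{proof}
We inspect~\eqref{eqn:surface} near the points with $t=0$. Where $M\ne0$ it reads $t=u_1\cdots u_i$ in suitable local coordinates on $\P^3$, with $i\le3$. At a point of $\ell_{a,j}$ other than $Q_a$ and the vertices it reads $u=tv$, where $v$ is a local equation of $M_j=0$. At $Q_a$ it reads $u=tM(z,w)$, so that $z,w,t$ are local coordinates on the threefold, and blowing up $z=w=0$ separates the $d$ branches of $M=0$. At all these points the threefold is smooth, so blowing up the planes changes nothing.

At $P_{a,b;j}$ with $a<b$ the equation reads $u_au_b=tv$. The blow-up of $u_a=t=0$ has two charts. One has coordinates $t,p,u_b$, with $u_a=tp$ and $v=pu_b$. The other has coordinates $u_a,q,v$, with $t=u_aq$ and $u_b=qv$. Both are smooth, and $tv$ is a product of coordinates on each. The vertex is blown up in the plane $L_a=0$ but not in the plane $L_b=0$.

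Finally, over $D^*$ the divisor $\DD$ consists of the constant lines $\ell_{a,j}$ and the exceptional curves above the $Q_a$, and these meet transversally in each fibre.
\end{proof}

\begin{proposition}\label{prop:dimension}
Suppose that the $L_a$ and $M_j$ have real coefficients, and that $t\ne0$ is real and small enough. Then
\[
\dim H^{1,1}(X_t,\R)^-=\tfrac12d(d-1)^2+1=r+(d-1)^2+1.
\]
\end{proposition}

\begin{proof}
We first compute the Euler characteristic of $X_t(\R)$. The model $\YY$, the components $Y_a$, the vertices and the triple points are all defined over $\R$. Suppose $t>0$; the other case is the same. Let $\nu$ be the inclusion in $\YY(\R)$ of the part where $t>0$. By properness, the cohomology of $X_t(\R)$ for small $t$ is that of $Y(\R)$ with coefficients in $R\nu_*\Q$.

At a real point on exactly $i$ components of $Y$ we have $t=u_1\cdots u_i$ in real coordinates, so the part where $t>0$ is locally a union of $2^{i-1}$ disjoint convex sets. Hence $R\nu_*\Q$ is a local system of rank $2^{i-1}$ on the corresponding stratum. We have $2^{i-1}=i+\binom i3$ for $i=1,2,3$, so the additivity of the Euler characteristic with compact supports gives
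\[
\chi(X_t(\R))=\sum_a\chi(Y_a(\R))+\binom d3 .
\]
The real projective plane has Euler characteristic 1, and blowing up a real point lowers it by 1. There are $d\binom d2$ vertices, so
\[
\chi(X_t(\R))=d-d\binom d2+\binom d3=\frac{4d-d^3}{3}.
\]

Let $h^-$ be the dimension we want. The surface $X_t(\C)$ has no cohomology in odd degrees. Complex conjugation acts trivially on $H^0$ and $H^4$, and interchanges $H^{2,0}$ and $H^{0,2}$. The Lefschetz fixed point formula therefore gives
\[
\chi(X_t(\R))=2+h^{1,1}-2h^- .
\]
Substituting $h^{1,1}=(2d^3-6d^2+7d)/3$ yields the result.
\end{proof}

By Lemma~\ref{lemma:lines}, exactly $r$ classes are needed in addition to those of the lines.

\section{Linear independence of the regulators}\label{section:independence}

We now take $\C$ as the base field, fix the $L_a$ and $M_j$, and let $t$ vary in $D^*$. We shall show that a relation among the regulators gives a 2-form on the complement of the lines with only real periods. For small $t$ this is impossible, because of a term $\log t$ in certain periods.

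Let $W$ be the complement of $LM=0$ in $\P^3(\C)$, and let $\phi=L/M:W\to\C^*$. The fibre $U_t=\phi^{-1}(t)$ is the complement of the $\ell_{a,j}$ in $X_t$. We can identify $W^*=\phi^{-1}(D^*)$ with $\YY'\setminus\DD$, so $W^*\to D^*$ is a locally trivial fibration by Lemma~\ref{lemma:semistable}(2).

Let $V$ be the vector space of polynomials
\[
G=\sum_jG_j\,M/M_j,
\]
where the $G_j$ are homogeneous of degree $d-3$. Let $\Omega$ be the contraction of $\dd x\wedge\dd y\wedge\dd z\wedge\dd w$ with the Euler vector field, and for $G$ in $V$ put
\begin{equation}\label{eqn:Theta}
\Theta_G=\frac{G\,\Omega}{LM}=\sum_j\frac{G_j\,\Omega}{LM_j},\qquad
\omega_G=\operatorname{Res}_{X_t}\sum_j\frac{G_j\,\Omega}{M_j(L-tM)} .
\end{equation}
The 3-form whose residue we take is $\Theta_G\cdot\phi/(\phi-t)$. So on $U_t$ the form $\omega_G$ is the restriction of any local 2-form $\omega$ with $\Theta_G=\frac{\dd\phi}{\phi}\wedge\omega$.

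Near $P_{a,b,c}$ choose local equations $u_a,u_b,u_c$ of the three planes with $\phi=u_au_bu_c$. Near $P_{a,b;j}$ choose local equations $u_a,u_b,v$ of the three planes with $\phi=u_au_b/v$. In both cases there is a holomorphic function $\theta$, defined near the point in $\P^3$, with
\begin{equation}\label{eqn:local}
\Theta_G=\theta\,\frac{\dd\phi}{\phi}\wedge\frac{\dd u_a}{u_a}\wedge\frac{\dd u_b}{u_b},\qquad\text{hence}\qquad
\omega_G=\theta\,\frac{\dd u_a}{u_a}\wedge\frac{\dd u_b}{u_b}.
\end{equation}
We denote the value of $\theta$ at the point by $n_{a,b,c}(G)$ and $n_{a,b;j}(G)$ respectively. This value is linear in $G$, does not depend on $t$ or on the local equations, and is zero precisely when $G$ vanishes at the point. We put $n_{a,a;j}(G)=0$ and $n(G)=(n_{a,b;j}(G))$. For distinct $a,b,c$ we also put
\[
\sigma_{a,b,c;j}(G)=n_{a,b;j}(G)+n_{b,c;j}(G)+n_{c,a;j}(G)-n_{a,b,c}(G).
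\]

\begin{lemma}\label{lemma:forms}
\textup{(1)} The map $G\mapsto n(G)$ is a surjection from $V$ to $E\otimes\C$. For $t$ in $D^*$, the residue of $\omega_G$ along $\ell_{a,j}$ is
\[
\sum_{b\ne a}n_{a,b;j}(G)\frac{\dd s}{s-s_b},
\]
and every holomorphic $2$-form on $X_t$ is of the form $\omega_G$.

\textup{(2)} Let $V^0\subset V$ be the inverse image of $E^0\otimes\C$. Then $\|G\|=\max|\sigma_{a,b,c;j}(G)|$ defines a norm on $V^0$.
\end{lemma}

\begin{proof}
By adjunction, $\Omega^2_{X_t}(H_j)$ is isomorphic to $\mathcal O_{X_t}(d-3)$, and the $j$-th term of $\omega_G$ in~\eqref{eqn:Theta} runs through all its global sections. These include the holomorphic forms. Since $H^1(X_t,\Omega^2_{X_t})=0$, their residues give all global sections of the dualising sheaf of $H_j$. Such a section consists of a 1-form on each $\ell_{a,j}$, with at most simple poles at the vertices and no other poles, such that the two residues at each vertex add up to zero. By~\eqref{eqn:local}, the residue at $P_{a,b;j}$ of the form on $\ell_{a,j}$ is $n_{a,b;j}(G)$. Together with the residue theorem this proves~(1).

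For~(2), let $G$ in $V^0$ satisfy $\sigma_{a,b,c;j}(G)=0$ for all indices. Summing over $j$ shows that all $n_{a,b,c}(G)$ vanish. Hence
\[
n_{a,b;j}(G)+n_{b,c;j}(G)+n_{c,a;j}(G)=0,
\]
and this also holds if $c$ equals $a$ or $b$. Summing over $c$ and using~\eqref{eqn:E}, we find that all $n_{a,b;j}(G)$ vanish.

So $G$, which has degree $2d-4$, vanishes at $d-2$ triple points and $d$ vertices on each line $L_a=L_b=0$. It therefore vanishes on these lines. Now put $w=1$ and give $z$ a general value. Then $G$ becomes a polynomial in $x$ and $y$ of degree at most $d-3$, with $d-1$ zeroes on each of the $d$ lines $L_a=0$. This polynomial must be zero, so $G=0$.
\end{proof}

We extend $n\mapsto\reg(\xi(n))$ linearly to $E\otimes\R$. The next lemma is a form of the usual description of the regulator as an extension class (cf.~\cite{Ja,As}). We include a direct proof.

\begin{lemma}\label{lemma:real}
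Let $t$ be in $D^*$ and $n$ in $E\otimes\R$. Suppose that $\reg(\xi(n))$ is a real linear combination of the classes of the $\ell_{a,j}$ on $X_t$. Then there is a $G$ in $V$ with $n(G)=n$ such that all periods of $\omega_G$ on $H_2(U_t,\Z)$ are real.
\end{lemma}

\begin{proof}
By~\eqref{eqn:reg} there are real constants $\kappa_{a,j}$ such that the real $(1,1)$-current
\[
R:\ \omega\longmapsto\sum_{a,j}\int_{\ell_{a,j}}\Bigl(\kappa_{a,j}+\sum_{b\ne a}n_{a,b;j}\log|s-s_b|\Bigr)\,\omega
\]
vanishes on all closed $(1,1)$-forms. In particular $\partial\db R=0$. By the $\partial\db$-lemma for currents, $\partial R=\partial\db\zeta$ for a $(1,0)$-current $\zeta$. The real current $R-\db\zeta-\partial\ol\zeta$ is closed and vanishes on all closed $(1,1)$-forms. So it is exact, and hence $\partial\db$-exact. It follows that
\[
R=\db\eta+\partial\ol\eta
\]
for some $(1,0)$-current $\eta$.

We have $\db(\partial\eta)=-\partial R$, and $2\,\partial R$ is the sum of the push-forwards from the lines $\ell_{a,j}$ of the integrable forms $\sum_bn_{a,b;j}\,\dd s/(s-s_b)$. On the other hand, each $\omega_G$ is integrable on $X_t$. As a current, $\db\omega_G$ is $\pm2\pi i$ times the sum of the push-forwards of its residues, where the sign depends only on conventions.

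Choose $G$ with $n(G)=n$. By Lemma~\ref{lemma:forms}(1), for one choice of the sign the $(2,0)$-current $\omega_G\mp4\pi i\,\partial\eta$ is $\db$-closed, so it is a holomorphic form. By the same lemma we can change $G$, without changing $n(G)$, so that $\omega_G=\pm4\pi i\,\partial\eta$. On $U_t$ we have $R=0$, and therefore
\[
\omega_G-\ol{\omega_G}=\pm4\pi i\,(\partial\eta+\db\ol\eta)=\pm4\pi i\,\dd(\eta+\ol\eta).
\]
Thus the imaginary part of $\omega_G$ is zero in the cohomology of $U_t$.
\end{proof}

\begin{lemma}\label{lemma:limit}
Fix distinct $a,b,c$, and fix $j$. For small $t\ne0$ and each value of $\log t$, there are classes $\tau_t$ and $\Gamma_t$ in $H_2(U_t,\Z)$ such that, for all $G$ in $V$,
\[
\int_{\tau_t}\omega_G=p(G,t),\qquad\int_{\Gamma_t}\omega_G=\frac{\log t}{2\pi i}\,p(G,t)+h(G,t).
\]
Here $p$ and $h$ are linear in $G$ and holomorphic in $t$ around $0$, and
\[
p(G,0)=(2\pi i)^2\sigma_{a,b,c;j}(G).
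\]
\end{lemma}

\begin{proof}
We use the coordinates in~\eqref{eqn:local}. For a small fixed $\varepsilon>0$ and $0<|t|<\varepsilon^3$, consider the tori in $U_t$ given by
\begin{align*}
T_{a,b,c}&=\{\,|u_a|=|u_b|=\varepsilon,\ u_c=t/(u_au_b)\,\},\\
T_{a,b;j}&=\{\,|u_a|=|u_b|=|t|,\ v=u_au_b/t\,\},
\end{align*}
both oriented by $(\arg u_a,\arg u_b)$. They vary continuously with $t$ and are single-valued. By~\eqref{eqn:local}, the integrals of $\omega_G$ over them are holomorphic around $t=0$, with values $(2\pi i)^2n_{a,b,c}(G)$ and $(2\pi i)^2n_{a,b;j}(G)$ at $0$. So the statements about $p$ hold for
\[
\tau_t=T_{a,b;j}+T_{b,c;j}+T_{c,a;j}-T_{a,b,c}.
\]

We claim that $\tau_t$ is zero in $H_2(W^*,\Z)$. Let $S_{a,b}$ be the class in $W^*$ of the product of small loops around $L_a=0$ and $L_b=0$, taken near a point of the line $L_a=L_b=0$ that lies on none of the other planes. Similarly, let $S_{a;j}$ be the class of the product of small loops around $L_a=0$ and $M_j=0$, taken near a point of $\ell_{a,j}$ that lies on none of the other planes. Here we take the first loop much smaller than the second, so that this torus lies in $W^*$. These classes do not depend on the chosen points, because a complex line with finitely many points removed is connected.

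The intersection of $W^*$ with a small coordinate polydisc around $P_{a,b,c}$ or $P_{a,b;j}$ is defined by linear inequalities in the logarithms of the absolute values of the coordinates. It is therefore the product of a 3-dimensional torus and a convex set. Let $e_1,e_2,e_3$ be the basis of its first homology given by the three coordinates. Then $T_{a,b,c}$ has class $(e_1-e_3)\wedge(e_2-e_3)$, and $T_{a,b;j}$ has class $(e_1+e_3)\wedge(e_2+e_3)$. Expanding these, we find in $H_2(W^*,\Z)$ that
\[
T_{a,b,c}=S_{a,b}+S_{b,c}+S_{c,a},\qquad T_{a,b;j}=S_{a,b}+S_{a;j}-S_{b;j}.
\]
The claim follows.

By the Wang sequence of $W^*\to D^*$, there is a class $\Gamma_t$ in $H_2(U_t,\Z)$ that changes into $\Gamma_t+\tau_t$ when $t$ goes once around 0. We extend it by parallel transport. The function $h(G,t)$ defined by the formula in the lemma is then single-valued and holomorphic on a punctured disc. To see that its singularity at 0 is removable, it suffices to show that $\int_{\Gamma_t}\omega_G$ grows at most like a power of $|\log t|$ in each sector.

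Each term of $\Theta_G$ in~\eqref{eqn:Theta} has logarithmic poles along the divisor $LM_j=0$, which has normal crossings by Assumption~\ref{assumption}. The inverse image of this divisor in $\YY'$ is contained in $\DD$. Hence $\Theta_G$ pulls back to a section of $\Omega^3_{\YY'}(\log\DD)$, and $\omega_G$ is a section of $\Omega^2_{\YY'/D}(\log\DD)$. So it defines a section over $D$ of the second direct image of the complex $\Omega^\bullet_{\YY'/D}(\log\DD)$.

For a projective family with the properties in Lemma~\ref{lemma:semistable}(2), this direct image is locally free, and its Gauss--Manin connection has a logarithmic pole at 0 with nilpotent residue \cite[Section~5]{SZ}. The periods of its sections are therefore polynomials in $\log t$ whose coefficients are holomorphic at 0. This gives the required bound.
\end{proof}

We can now prove the independence of the regulators. The next theorem is the counterpart for our pencil of the results on singularities of normal functions in \cite{Sa}, which are stated for $2d$ planes in general position.

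\begin{theorem}\label{thm:independent}
For all $t\ne0$ that are small enough, the map $n\mapsto\reg(\xi(n))$ induces an injection
\[
E^0\otimes\R\longrightarrow H^{1,1}(X_t,\R)\Big/\sum_{a,j}\R\,[\ell_{a,j}].
\]
\end{theorem}

We first deduce the main result of the paper from it.

\begin{corollary}\label{cor:main}
Let $d\ge3$, let the $L_a$ and $M_j$ have integer coefficients and satisfy Assumption~\ref{assumption}, and let $m$ be as in~\eqref{eqn:m}. For every multiple $\lambda$ of $m$ with $|\lambda|$ large enough, the surface $X$ over $\Q$ defined by
\[
M_1\cdots M_d=\lambda\,L_1\cdots L_d
\]
is smooth and has the following properties.
\begin{enumerate}
\item[(1)] The $r$ elements in~\eqref{eqn:basis} are integral, and their regulators are linearly independent over $\R$.
\item[(2)] The Picard number $\rho(X)$ equals $(d-1)^2+1$, and the dimension of $\INT$ predicted by Beilinson's conjecture equals $r$.
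\item[(3)] The regulators of the elements in~\eqref{eqn:basis}, together with a basis of $\NS(X)$, form a basis of $H^{1,1}(X,\R)^-$. In particular, \eqref{eqn:conjecture} is surjective.
\end{enumerate}
\end{corollary}

\begin{proof}
Smoothness follows from Lemma~\ref{lemma:lines}, and~(1) from Theorems~\ref{thm:integral} and~\ref{thm:independent}. Complex conjugation is an isometry of $H^{1,1}(X,\R)$, so the intersection form is non-degenerate on $H^{1,1}(X,\R)^-$. This space has dimension $r+(d-1)^2+1$ by Proposition~\ref{prop:dimension}. By~(1) and Proposition~\ref{prop:orthogonal}, it contains an $r$-dimensional subspace orthogonal to $\NS(X)$. Hence $\rho(X)\le(d-1)^2+1$. By Lemma~\ref{lemma:lines} equality holds, and the lines span $\NS(X)\otimes\R$. This proves~(2). Now~(3) follows from Theorem~\ref{thm:independent} by counting dimensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
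Suppose $n$ is in the kernel for some small $t$, and let $G$ be as in Lemma~\ref{lemma:real}. Then $G$ lies in $V^0$. For each choice of $a,b,c,j$, both periods in Lemma~\ref{lemma:limit} are real. Taking the imaginary part of the second one gives
\[
\frac{\log|t|}{2\pi}\,p(G,t)=\operatorname{Im}h(G,t).
\]
The space $V^0$ has finite dimension, and $p$ and $h$ are holomorphic at $t=0$. So there is a constant $C$, independent of $G$ and $t$, such that
\[
|h(G,t)|\le C\,\|G\|\qquad\text{and}\qquad|p(G,t)-p(G,0)|\le C\,|t|\,\|G\|,
\]
with the norm of Lemma~\ref{lemma:forms}(2). Since $|p(G,0)|=4\pi^2|\sigma_{a,b,c;j}(G)|$, taking the maximum over $a,b,c,j$ gives
\[
4\pi^2\|G\|\le C\Bigl(|t|+\frac{2\pi}{\bigl|\log|t|\bigr|}\Bigr)\|G\|.
\]
For $t$ small enough this forces $G=0$, and hence $n=n(G)=0$.
\end{proof}

\begin{remark}
The surfaces~\eqref{eqn:surface} form a family of dimension $4d+1$ in the space of all surfaces of degree $d$, because $L_a=0$ is recovered as the tangent plane at $Q_a$. Those in Corollary~\ref{cor:main} are Zariski dense in this family. For $d\ge4$ we have $4d+1>\dim\mathrm{PGL}_4$, so they fall into infinitely many classes under projective equivalence over $\C$.
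\end{remark}

For $d=3$ all of $H^{1,1}(X,\R)$ is spanned by divisors over $\ol\Q$. We conclude by showing that for larger $d$ such divisors in general account for only a small part of our regulators. Note that $r$ grows like $d^3/2$.

\begin{proposition}\label{prop:indecomposable}
Let $d\ge4$. The $L_a$ and $M_j$ in Corollary~\ref{cor:main} can be chosen so that the following holds for all multiples $\lambda$ of $m$ outside a set of density zero. The Picard number of $X_\C$ is at most $(d-1)^2+(d-2)^2+1$, and the elements in~\eqref{eqn:basis} span a subspace of dimension at least $r-(d-2)^2$ in $\CH^2(X_\C,1)\otimes\Q$ modulo the decomposable elements.
\end{proposition}

\begin{proof}
The regulator of a decomposable element lies in $\NS(X_\C)\otimes\R$, so the second statement follows from the first, by Lemma~\ref{lemma:lines} and Theorem~\ref{thm:independent}. For the first we use Terasoma's specialisation argument \cite{Te}.

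Consider the affine space over $\Q$ whose coordinates are $\lambda$, the $z_j$, and the coefficients of the $L_a$. Let $B$ be the open subset where Assumption~\ref{assumption} holds and $F=\lambda L-M$ defines a smooth surface. By \cite[Section~10.6]{Se}, at all points of $B(\Q)$ outside a thin set, the Galois group of $\Q$ has the same image as the fundamental group of $B$ in the automorphisms of $H^2_{\textup{\'et}}(X_{\ol\Q},\Q_2(1))$. At such a point, the class of any divisor on $X_\C$ is fixed by a subgroup of finite index in the monodromy group. By the theorem of the fixed part \cite[Section~4.1]{De}, it stays of type $(1,1)$ along $B$.

We bound the space of primitive classes with this property. Let $S=\C[x,y,z,w]$, and let $A$ be its quotient by the partial derivatives of $F$. By the theorems of Griffiths and Macaulay \cite[Chapter~6]{Vo}, the primitive part of $H^{1,1}$ is the graded piece $A_{2d-4}$, the multiplication $A_{2d-4}\times A_{2d-4}\to A_{4d-8}$ is a perfect pairing, and a class that stays of type $(1,1)$ is annihilated by the derivatives of $F$ along $B$. These derivatives include $S_1\cdot L/L_a$ and all forms of degree $d$ in $z$ and $w$ that are divisible by $w$. Modulo the $L/L_a$ we have $F_z\equiv-M_z$ and $F_w\equiv-M_w$, and $zM_z$ is not divisible by $w$. So the dimension of our space is at most that of the part of degree $2d-4$ of
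\[
S\big/\bigl(L/L_1,\dots,L/L_d,\ M_z,\ M_w,\ (z,w)^d\bigr).
\]

Because $[a,b]\ne0$, the $L/L_a$ span all forms of degree $d-1$ modulo $z$ and $w$. Hence this quotient is generated over $\C[z,w]$ by the monomials in $x$ and $y$ of degree at most $d-2$. In degree $2d-4$ only two kinds of terms survive. The $d-1$ monomials of degree $d-2$ are multiplied by forms of degree $d-2$ in $z$ and $w$. The $d-2$ monomials of degree $d-3$ are multiplied by forms of degree $d-1$, taken modulo the independent forms $M_z$ and $M_w$. The dimension is therefore at most $(d-1)^2+(d-2)^2$. Adding the class of a plane gives the bound on the Picard number outside a thin subset of $B(\Q)$.

By Hilbert's irreducibility theorem, we can give rational values to all coordinates except $\lambda$ in such a way that Assumption~\ref{assumption} holds and the excluded values of $\lambda$ form a thin subset of $\Q$. Rescaling $w$ and the $L_a$ makes all coefficients integers, and changes $\lambda$ by a fixed factor. The integers in a thin set have density zero \cite[Chapter~9]{Se}, which completes the proof.
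\end{proof}

\begin{thebibliography}{00}

\bibitem{ABH}
L.~A'Campo, H.~Bekki, and A.~Horawa.
\newblock On a rank-two case of Beilinson's conjecture.
\newblock Preprint, arXiv:2612.03407, 2026.

\bibitem{As}
M.~Asakura.
\newblock A formula for Beilinson's regulator map on $K_1$ of a fibration of curves having a totally degenerate semistable fiber.
\newblock Preprint, arXiv:1310.2810, 2013.

\bibitem{Be}
A.~Beilinson.
\newblock Higher regulators and values of $L$-functions.
\newblock {\em J. Soviet Math.}, 30:2036--2070, 1985.

\bibitem{CL}
X.~Chen and J.~D. Lewis.
\newblock The Hodge-$\mathcal D$-conjecture for K3 and Abelian surfaces.
\newblock {\em J. Algebraic Geom.}, 14:213--240, 2005.

\bibitem{CP}
V.~Cossart and O.~Piltant.
\newblock Resolution of singularities of arithmetical threefolds.
\newblock {\em J. Algebra}, 529:268--535, 2019.

\bibitem{De}
P.~Deligne.
\newblock Th\'eorie de Hodge, II.
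\newblock {\em Publ. Math. IH\'ES}, 40:5--57, 1971.

\bibitem{DJZ}
T.~Dokchitser, R.~de~Jeu, and D.~Zagier.
\newblock Numerical verification of Beilinson's conjecture for $K_2$ of hyperelliptic curves.
\newblock {\em Compositio Math.}, 142:339--373, 2006.

\bibitem{Ja}
U.~Jannsen.
\newblock Deligne homology, Hodge-$\mathcal D$-conjecture, and motives.
\newblock In {\em Beilinson's Conjectures on Special Values of $L$-Functions}, pages 305--372. Academic Press, Boston, 1988.

\bibitem{LJ}
H.~Liu and R.~de~Jeu.
\newblock On $K_2$ of certain families of curves.
\newblock {\em Int. Math. Res. Not.}, 2015(21):10929--10958, 2015.

\bibitem{MS}
S.~M\"uller-Stach.
\newblock Constructing indecomposable motivic cohomology classes on algebraic surfaces.
\newblock {\em J. Algebraic Geom.}, 6:513--543, 1997.

\bibitem{Ra}
D.~Ramakrishnan.
\newblock Arithmetic of Hilbert--Blumenthal surfaces.
\newblock In {\em Number Theory (Montreal, 1985)}, CMS Conf. Proc.~7, pages 285--370. Amer. Math. Soc., Providence, 1987.

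\bibitem{RS}
A.~Rosenschon and M.~Saito.
\newblock Nonvanishing of external products for higher Chow groups.
\newblock arXiv:math/0112058, 2001.

\bibitem{Sa}
T.~Sasaki.
\newblock Limits and singularities of normal functions.
\newblock arXiv:1809.05633, 2018.

\bibitem{Schneider}
P.~Schneider.
\newblock Introduction to the Beilinson conjectures.
\newblock In {\em Beilinson's Conjectures on Special Values of $L$-Functions}, pages 1--35. Academic Press, Boston, 1988.

\bibitem{Scholl}
A.~J. Scholl.
\newblock Integral elements in $K$-theory and products of modular curves.
\newblock In {\em The Arithmetic and Geometry of Algebraic Cycles (Banff, 1998)}, pages 467--489. Kluwer, Dordrecht, 2000.

\bibitem{Se}
J.-P. Serre.
\newblock {\em Lectures on the Mordell--Weil Theorem}.
\newblock Vieweg, Braunschweig, third edition, 1997.

\bibitem{SZ}
J.~Steenbrink and S.~Zucker.
\newblock Variation of mixed Hodge structure. I.
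\newblock {\em Invent. Math.}, 80:489--542, 1985.

\bibitem{Te}
T.~Terasoma.
\newblock Complete intersections with middle Picard number 1 defined over $\Q$.
\newblock {\em Math. Z.}, 189:289--296, 1985.

\bibitem{Vo}
C.~Voisin.
\newblock {\em Hodge Theory and Complex Algebraic Geometry II}.
\newblock Cambridge University Press, Cambridge, 2003.

\end{thebibliography}
\end{document}
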